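# Closed-Form Quantum Limits on Source Localization and Pair Superresolution under Finite Emission Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Fisher information (QFI) for locating a finite-bandwidth point source, or resolving a symmetric pair of them, with a frequency-blind receiver has been computed numerically for small values of the product of the fractional bandwidth $B$ and the source distance $l$. We determine it in closed form in both the narrow-band and large-$Bl$ limits, for general pupils and spectra. For a clear circular pupil and a flat-top spectrum, we prove that the QFI of both problems equals $\frac{32}{3}(1+B^2/4)/(Bl)$, with a relative error of order at most $(Bl)^{-1/2}$. The law follows from an exact evaluation of the information carried by one spectral edge. The photon cost grows linearly with $l$ when the spectrum has jumps and quadratically when it is smooth. Two explicit modes per source asymptotically recover more than 92.9% of the flat-top QFI, although the effective dimensionality of the photon state diverges. At small bandwidth we obtain the exact leading correction, which differs between the two problems and is positive at short distances.

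## I. Introduction

Diffraction fixes the number of photons needed to locate a source to a given precision. The least possible cost is set by the quantum Fisher information (QFI) per photon, $H$, since no unbiased estimate from $N$ independent photons has a variance below $1/(NH)$ [1,2]. Tsang, Nair, and Lu [3] showed that the QFI for the separation of two equally bright incoherent sources stays finite as the separation vanishes, and that spatial mode sorting attains it. Experiments [4], extensions to three dimensions [5], and a large literature reviewed in Ref. [6] have followed. Most of this work takes the light to be monochromatic.

Prasad [7] posed the localization and pair-separation problems for a flat-top spectrum of fractional width $B$, with the receiver making the same pupil-plane measurement at every frequency. He asked how fast the photon cost rises with bandwidth. By diagonalizing the single-photon density operator (SPDO) numerically in a basis of prolate spheroidal wave functions, he found a gradual loss of QFI for $B\le0.2$ and source distances $l\le1$ in diffraction units. He expected qualitatively similar behavior for Gaussian and Lorentzian spectra.

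The problem is related to that of a uniform monochromatic line source, as noted in Ref. [8], where the length QFI was computed by the same method. Dutton *et al.* [9] had computed that QFI numerically for a Gaussian point-spread function, and observed that the informative photons come from the ends of the line. Sajjad *et al.* [10] found numerically, and supported by a scaling argument, that the centroid QFI of a long line is inversely proportional to its length. We know of no closed form for the coefficient in either problem.

In this paper we obtain the dependence on bandwidth analytically. For the circular pupil and flat-top spectrum of Ref. [7], we prove that both problems obey

$$H=\frac{32}{3}\,\frac{1+B^2/4}{Bl}\left[1+O\big((Bl)^{-1/2}\big)\right],\qquad Bl\to\infty, \tag{1}$$

uniformly for $0<B\le1$. We find the corresponding coefficient for a general pupil and a spectrum with finitely many jumps, and show that smooth spectra obey a different power law. We also derive the exact narrow-band expansions and construct a receiver that comes close to Eq. (1). The derivations require no eigenfunctions of the SPDO.

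## II. Quantum Bound on Localizing a Single Source

As in Ref. [7], the direction of the source from the axis is known and its distance $l$ is to be estimated. Pupil coordinates are in units of the pupil radius $R$. The distance $l$ is in units of $\lambda_0z_I/R$, where $\lambda_0$ is the center wavelength and $z_I$ the image distance. We write $s$ for the ratio of the optical frequency to the center frequency.

Let $\mathcal P(\mathbf u)$ be the normalized pupil amplitude and $x$ the component of $\mathbf u$ along the source direction. A photon of frequency $s$ has the wavefunction $\mathcal P(\mathbf u)e^{-2\pi ixsl}$. Define the marginal $w(x)=\int|\mathcal P|^2du_\perp$, which we assume to be bounded and even, with finite moments. For the clear disk,

$$w(x)=\tfrac2\pi\sqrt{1-x^2}\quad(|x|\le1),\qquad V\equiv4\pi^2\!\int x^2w\,dx=\pi^2 .$$

The map $\psi(x)\mapsto\mathcal P(\mathbf u)\psi(x)/\sqrt{w(x)}$ is an isometry independent of $l$, so we may work in one dimension. Let $|y\rangle$ have the wavefunction $\sqrt{w(x)}\,e^{-2\pi ixy}$, and put $P_y=|y\rangle\langle y|$. For a normalized spectrum $W$, the SPDO is

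$$\rho=\int W(s)\,P_{sl}\,ds. \tag{2}$$

For any weight $g(y)$, define

$$A[g]=\int g(y)\,P_y\,dy. \tag{3}$$

For bounded $g$, this is a Fourier multiplier placed between two factors of $\sqrt w$, and in particular $A[1]=w$. We will use the following elementary facts.

- If $g_n\to g$ boundedly and pointwise, then $A[g_n]\to A[g]$ strongly.
- The unitary $U_a=e^{-2\pi iax}$ sends $|y\rangle$ to $|y+a\rangle$, and $U_a\to0$ weakly as $|a|\to\infty$.
- Complex conjugation sends $|y\rangle$ to $|-y\rangle$.

### A. Variational Expression for QFI

For a bounded operator $A\ge0$ and a Hermitian trace-class operator $X$, let

$$Q(A,X)=\sup_Y\left[2\,\mathrm{Tr}\,XY-\mathrm{Tr}\,AY^2\right]=2\int_0^\infty\mathrm{Tr}\left(Xe^{-tA}Xe^{-tA}\right)dt, \tag{4}$$

where $Y$ runs over Hermitian operators of finite rank. The two forms agree by the spectral theorem for the positive map $Y\mapsto(AY+YA)/2$ on Hilbert–Schmidt operators. If $A$ is of trace class, all bounded Hermitian $Y$ may be admitted. The QFI is $H=Q(\rho,\partial_l\rho)$, for which both forms are standard [11,12].

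Equation (4) shows that $Q(aA,X)=Q(A,X)/a$, that $\sqrt Q$ is a seminorm in $X$, and that $Q$ cannot increase when $A$ increases. It also gives

$$Q\Big(\sum_jA_j,\sum_jX_j\Big)\le\sum_jQ(A_j,X_j),\qquad Q(A[g],A[h])\le\int\frac{h^2}{g}\,dy. \tag{5}$$

The second inequality follows from $\langle y|Y^2|y\rangle\ge\langle y|Y|y\rangle^2$ on completing the square at each $y$. For a combination of projectors,

$$Q\Big(A,\sum_jc_jP_{y_j}\Big)=\sum_{i,j}c_ic_jq_{ij},\qquad q_{ij}=2\int_0^\infty\left|\langle y_i|e^{-tA}|y_j\rangle\right|^2dt\ge0. \tag{6}$$

### B. Information Carried by a Spectral Edge

Let $\theta(y)$ equal $\alpha$ for $y<0$ and $\beta$ for $y>0$, where $\alpha\ne\beta$ are nonnegative. Placing this step at $T$ gives

$$A_T=A[\theta(\cdot-T)]=U_TA_0U_T^\dagger,\qquad \partial_TA_T=(\alpha-\beta)P_T .$$

By Eq. (6), the information in the position of the step depends only on the spectral distribution of $A_0$ in the state $|0\rangle$. We find its moments by evaluating one trace in two ways.

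First, differentiating in $T$ and using $\langle T|A_T^n|T\rangle=\langle0|A_0^n|0\rangle$ gives

$$\mathrm{Tr}\left(A_T^{n+1}-A_0^{n+1}\right)=(n+1)(\alpha-\beta)\,T\,\langle0|A_0^n|0\rangle. \tag{7}$$

Second, telescoping the difference and using $A_T-A_0=(\alpha-\beta)\int_0^TP_y\,dy$ gives

$$\mathrm{Tr}\left(A_T^{n+1}-A_0^{n+1}\right)=(\alpha-\beta)\sum_{k=0}^n\int_0^T\langle y|A_0^{n-k}A_T^k|y\rangle\,dy. \tag{8}$$

Put $y=\tau T$ with $0<\tau<1$ and let $T\to\infty$. Then $U_y^\dagger A_0U_y\to\beta w$ and $U_y^\dagger A_TU_y\to\alpha w$ strongly. The integrand in Eq. (8) is bounded and tends to $\alpha^k\beta^{n-k}\int w^{n+1}dx$. Comparison with Eq. (7) yields

$$\langle0|A_0^n|0\rangle=\frac{\beta^{n+1}-\alpha^{n+1}}{(n+1)(\beta-\alpha)}\int w^{n+1}dx .$$

Polynomial approximation extends this to every continuous function $F$:

$$\langle0|F(A_0)|0\rangle=\frac1{\beta-\alpha}\int dx\int_{\alpha w(x)}^{\beta w(x)}F(\lambda)\,d\lambda. \tag{9}$$

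This identity belongs to classical Wiener–Hopf theory. It is a one-edge form of Kac's limit theorem [13], and for $\alpha=0$ it is equivalent to the Yovits–Jackson formula for the error of a causal filter [14].

We now insert Eq. (9) into Eq. (6). The $t$ integral produces the kernel $2/(\lambda+\lambda')$, whose integral over a rectangle is elementary. With $\varphi(r)=r\ln r$, $w=w(x)$, and $w'=w(x')$, the edge information $\mathcal K(\alpha,\beta)\equiv(\beta-\alpha)^2Q(A_0,P_0)$ is

$$\mathcal K(\alpha,\beta)=2\iint\big[\varphi(\alpha w+\alpha w')+\varphi(\beta w+\beta w')-\varphi(\alpha w+\beta w')-\varphi(\beta w+\alpha w')\big]\,dx\,dx'. \tag{10}$$

It is finite by Eq. (A1). For an edge with one dark side, $\mathcal K(0,\beta)=\mathcal K(\beta,0)=\beta K$, where

$$K=2\iint\big[\varphi(w+w')-\varphi(w)-\varphi(w')\big]\,dx\,dx'. \tag{11}$$

For the rest of the main text, $A_0$ denotes the case $\alpha=0$, $\beta=1$. Let $\nu_\infty$ be its spectral distribution in the state $|0\rangle$. Equation (9) gives

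$$\Phi_\infty(z)\equiv\langle0|(z+A_0)^{-1}|0\rangle=\int\ln(1+w/z)\,dx,\qquad K=2\int\Phi_\infty\,d\nu_\infty. \tag{12}$$

For the disk, the density of $\nu_\infty$ is the length of the set $\{x:w(x)>\lambda\}$, namely $2\sqrt{1-(\pi\lambda/2)^2}$. Hence $\Phi_\infty(z)=2G(\pi z/2)$, where for $0<\zeta\le1$

$$G(\zeta)=\int_0^1\frac{\sqrt{1-r^2}}{r+\zeta}\,dr=\frac\pi2\zeta-1+\sqrt{1-\zeta^2}\;\mathrm{arcsech}\,\zeta. \tag{13}$$

The integral follows on writing $(1-r^2)/(r+\zeta)=\zeta-r+(1-\zeta^2)/(r+\zeta)$ and substituting $r=\sin\phi$. Integration by parts gives $\int_0^1(1-\zeta^2)\,\mathrm{arcsech}\,\zeta\,d\zeta=5\pi/12$, so that

$$K_{\rm disk}=\frac{16}\pi\int_0^1\sqrt{1-\zeta^2}\,G(\zeta)\,d\zeta=\frac{16}\pi\left(\frac\pi6-\frac\pi4+\frac{5\pi}{12}\right)=\frac{16}3. \tag{14}$$

### C. Evaluation of QFI at Large Space-Bandwidth Product

Let $W=1/B$ between $s_\pm=1\pm B/2$, with $0<B\le1$, and put $L=Bl$. If $S=(s_-l,s_+l)$ and $A=A[1_S]$, then

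$$L\rho=A,\qquad L\,\partial_l\rho=X-A/l,\qquad X=s_+P_{s_+l}-s_-P_{s_-l}.$$

The shift $Y\to Y-1/l$ in Eq. (4) shows that

$$Q(A,X-A/l)=Q(A,X)-\frac2l\,\mathrm{Tr}\,X+\frac1{l^2}\,\mathrm{Tr}\,A .$$

Since $\mathrm{Tr}\,X=B$ and $\mathrm{Tr}\,A=L$, we have the exact expression

$$H_{\rm loc}=\frac{s_+^2q_{++}+s_-^2q_{--}-2s_+s_-q_{+-}}{L}-\frac1{l^2}. \tag{15}$$

We prove in Appendix A that widely separated edges contribute additively. For every pupil in our class, it follows that

$$H_{\rm loc}=\frac{2K(1+B^2/4)}{Bl}\,[1+o(1)],\qquad Bl\to\infty, \tag{16}$$

uniformly in $B$. For the disk, Appendix B gives the quantitative estimates $|q_{\pm\pm}-K|\le C/L$ and $0\le q_{+-}\le C/\sqrt L$. Here and below, $C$ denotes absolute constants that may change from line to line. Thus, for $Bl\ge2$,

$$-\frac{C}{(Bl)^{3/2}}\le H_{\rm loc}-\frac{32}3\,\frac{1+B^2/4}{Bl}\le\frac C{(Bl)^2}. \tag{17}$$

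This proves Eq. (1) for localization. The upper inequality, which is the one that limits every measurement, has the smaller error.

The same argument applies to a monochromatic line source of length $L$ between $a$ and $b$. Its centroid corresponds to $X=P_b-P_a$ and its length to $X=(P_a+P_b)/2$. The two QFIs are asymptotic to $2K/L$ and $K/(2L)$, which supplies the coefficients for the problems of Refs. [8–10].

### D. Evaluation of QFI at Small Bandwidth

Now fix $l>0$. Let the spectrum have any shape, with mean 1 and variance $\sigma^2\le1$. Write $\epsilon=s-1$, denote spectral averages by a bar, and put $\mu=|\overline{\epsilon^3}|+\overline{\epsilon^4}$. For the flat top, $\sigma^2=B^2/12$ and $\mu=B^4/80$.

Appendix C treats any mixture of the form $\overline{|v(sl)\rangle\langle v(sl)|}$. It assumes that the vectors $v(y)$ have real inner products and bounded derivatives through fourth order, and that $v(l)$ and $v'(l)$ are linearly independent. The result is

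$$Q=4\,\overline{s^2\|v'(sl)\|^2}-4\sigma^2\,\frac{\left[\langle v|v'\rangle+l\big(\langle v|v''\rangle-\|v'\|^2\big)\right]^2}{\|v\|^2}+O(\mu), \tag{18}$$

with the second term evaluated at $y=l$. The implied constant depends on $l$ and $v$, but not on the spectrum.

For $v(y)=|y\rangle$, we have $\langle v|v'\rangle=0$ and $\|v'\|^2=-\langle v|v''\rangle=V$. Therefore

$$H_{\rm loc}=4V\left[1+\sigma^2(1-4Vl^2)\right]+O(\mu). \tag{19}$$

For the disk and the flat top, this reads

$$H_{\rm loc}=4\pi^2\left[1+\frac{B^2}{12}(1-4\pi^2l^2)\right]+O(B^4). \tag{20}$$

Thus a small bandwidth lowers the photon cost when $l<1/(2\pi)$, just below the range plotted in Ref. [7]. The reason is that the monochromatic QFI grows as $s^2$, so the high frequencies gain more than the low ones lose.

## III. Quantum Bound on Resolving a Symmetric Source Pair

For two equally bright sources at $\pm l$ with a known midpoint, the SPDO is

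$$\rho=\frac12\int W(s)\,(P_{sl}+P_{-sl})\,ds. \tag{21}$$

Its two halves are complex conjugates of each other. The first inequality in Eq. (5) therefore gives $H_{\rm pair}\le H_{\rm loc}$ for every spectrum and every $l$.

### A. Large Space-Bandwidth Product

For the flat top, take $S=(-s_+l,-s_-l)\cup(s_-l,s_+l)$, so that $2L\rho=A[1_S]$. The steps that led to Eq. (15) now give

$$H_{\rm pair}=\frac1{2L}\sum_{i,j=1}^4c_ic_jq_{ij}-\frac1{l^2}, \tag{22}$$

where $c_j=s_+$ at the two outer edges and $c_j=-s_-$ at the two inner ones. The central gap has length $2s_-l\ge L$, so the results of Appendices A and B apply to all four edges.

It follows that Eq. (16) and the lower inequality in Eq. (17) hold for $H_{\rm pair}$. The upper inequality follows from $H_{\rm pair}\le H_{\rm loc}$. This completes the proof of Eq. (1).

### B. Small Bandwidth

The state (21) is the sum of two blocks of opposite parity, generated by $v_\pm(y)=(|y\rangle\pm|-y\rangle)/2$. Their contributions to Eq. (4) add. For $l>0$, each $v_\pm$ is linearly independent of its derivative, since the ratio of their wavefunctions is a nonconstant meromorphic function of $x$.

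Let $\Omega(y)=\langle0|y\rangle$, and evaluate $\Omega$ and $\Omega'$ at $y=2l$. Direct calculation gives

$$\|v_\pm\|^2=\frac{1\pm\Omega}2,\qquad\langle v_\pm|v_\pm'\rangle=\pm\frac{\Omega'}2,\qquad\langle v_\pm|v_\pm''\rangle-\|v_\pm'\|^2=-V .$$

Also $\|v_+'\|^2+\|v_-'\|^2=V$ at every $y$. Adding the two instances of Eq. (18), we obtain

$$H_{\rm pair}=4V(1+\sigma^2)-2\sigma^2\left[\frac{(2lV-\Omega')^2}{1+\Omega}+\frac{(2lV+\Omega')^2}{1-\Omega}\right]+O(\mu).$$

Combining the fractions and using Eq. (19) gives

$$H_{\rm pair}=H_{\rm loc}-4\sigma^2\,\frac{(\Omega'+2lV\Omega)^2}{1-\Omega^2}+O(\mu). \tag{23}$$

For the disk, $\Omega=2J_1(\xi)/\xi$ with $\xi=4\pi l$. The Bessel recurrence gives $\Omega'+2lV\Omega=\pi[J_1(\xi)-4J_2(\xi)/\xi]=-\pi J_3(\xi)$. For the flat top, then,

$$H_{\rm pair}=4\pi^2\left\{1+\frac{B^2}{12}\left[1-4\pi^2l^2-\frac{J_3^2(\xi)}{1-4J_1^2(\xi)/\xi^2}\right]\right\}+O(B^4). \tag{24}$$

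The two QFIs coincide for monochromatic light [5]. Equation (24) shows that they already differ at order $B^2$, except at the zeros of $J_3(4\pi l)$.

## IV. Realization of QFI via Band-Edge Mode Projections

Suppose photons are counted in the eigenmodes of a finite-rank Hermitian operator $Y$, with all other photons forming one more outcome. Completing the square for each outcome shows that the classical Fisher information (CFI) satisfies

$$F\ge2\,\mathrm{Tr}\,(Y\partial_l\rho)-\mathrm{Tr}\,\rho Y^2 .$$

For the flat top, choose $Y=\sum_jc_jU_{y_j}Y_jU_{y_j}^\dagger$, where $y_j$ are the edges of $S$ and $c_j$ their coefficients in $X$. Let $Y_j$ be a fixed operator $Y_0$ at each left end of an interval, and its complex conjugate at each right end. The term $-A/l$ in the derivative contributes only $O(1/l)$ to $LF$. Equation (A3) then gives, for both problems,

$$F\ge\frac{2(1+B^2/4)}{L}\left[2\langle0|Y_0|0\rangle-\mathrm{Tr}\,A_0Y_0^2+o(1)\right]. \tag{25}$$

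The supremum of the first two terms in the bracket is $K$. Any fixed fraction of the QFI below unity can therefore be reached with a number of modes that does not grow with $L$. The effective dimensionality of the SPDO, by contrast, is about $2L$ [7].

One mode per edge already does well. For $z>0$, put

$$|u\rangle=(z+A_0)^{-1}|0\rangle,\qquad Y_0=4z\,|u\rangle\langle u| .$$

Then $\langle0|u\rangle=\Phi_\infty(z)=z\|u\|^2+\langle u|A_0|u\rangle$, which implies $4z\|u\|^2\langle u|A_0|u\rangle\le\Phi_\infty^2$. The bracket in Eq. (25) is thus at least $4z\Phi_\infty^2(z)+o(1)$. For the disk we choose $\zeta=\pi z/2=1/5$. Equation (13) gives $G(1/5)=1.5602\ldots$, and hence

$$\liminf_{L\to\infty}\frac FH\ge\frac6\pi\,\zeta\,G^2(\zeta)>0.929. \tag{26}$$

The mode follows from a standard Wiener–Hopf factorization. Write $A_0=\sqrt w\,\Pi\sqrt w$, where $\Pi$ projects onto superpositions of $e^{-2\pi ixy}$ with $y>0$. Let $f=\ln(1+w/z)$. Both $\Pi f$ and $(1-\Pi)f$ have the bounded real part $f/2$. Hence $e^{-\Pi f}-1$ lies in the range of $\Pi$, and $e^{(1-\Pi)f}-1$ in the range of $1-\Pi$. Applying $\Pi$ to the identity

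$$(w/z)\,e^{-\Pi f}=\left(e^{(1-\Pi)f}-1\right)-\left(e^{-\Pi f}-1\right)$$

shows that $u=z^{-1}\sqrt w\,e^{-\Pi f}$. On the two-dimensional disk, the mode used in Eq. (26) is therefore proportional to

$$\frac{1}{\big(1+5\sqrt{1-x^2}\big)^{1/2}}\,\exp\left[\frac i{2\pi}\,\mathrm{p.v.}\!\int_{-1}^1\frac{\ln\big(1+5\sqrt{1-x'^2}\big)}{x-x'}\,dx'\right]. \tag{27}$$

For localization, this mode is tilted to the position $s_-l$ and its conjugate to $s_+l$. The eigenmodes of $Y$ lie in the span of these two, whose overlap vanishes as $L\to\infty$. The pair needs the two mirror images as well. The tilts require a preliminary estimate of $l$, as is usual for measurements that attain a local bound [15].

No fixed finite set of Zernike modes has this property. For such a mode $Z$, the amplitude $\langle Z|y\rangle$ is a multiple of $J_{n+1}(2\pi y)/y$, so it and its derivative are $O(|y|^{-3/2})$. By the Cauchy–Schwarz inequality, the resulting CFI is $O(l^{-3})$, which is a vanishing fraction of Eq. (1).

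*Discussion.* At $B=0.1$ and $l=1$, the $B^2$ term in Eq. (24) is a loss of 3.2%, consistent with the loss of at most 5% reported in Ref. [7]. Farther from the axis the effect is much larger. At $B=0.2$ and $l=50$, the leading term of Eq. (1) is $1.08$, against the monochromatic value $4\pi^2\approx39.5$. For a Gaussian spectrum of the same variance, Eq. (D3) bounds the QFI by $0.121$.

The edge constant (11) is unchanged by any rearrangement of $w$. Two subapertures with disjoint projections on the $x$ axis therefore have the same $K$ whatever their baseline, although their monochromatic QFI grows with its square. Moreover, if $w$ is supported on a set of length $d$, Eq. (9) and Jensen's inequality give

$$K=2\int_0^\infty\left[\int\big(1-e^{-tw}\big)\,dx\right]^2\frac{dt}{t^2}\le4d\ln2 ,$$

with equality for constant $w$. For $d=2$ this maximum is $8\ln2\approx5.55$, only 4% above the value for the disk.

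These losses belong to the frequency-blind model of Ref. [7]. A receiver that also resolves frequency has the monochromatic QFI [3,5] available at each $s$, which gives $4V\overline{s^2}$ in total.

## V. Concluding Remarks

We have determined how the quantum limits on localization and pair separation depend on emission bandwidth at both ends of its range. For small bandwidth, the leading change is proportional to the spectral variance and is given by Eqs. (19) and (23). For a flat top with large $Bl$, the information is carried by the two spectral edges. The number of photons needed to reach a standard deviation $\delta l$ with a circular pupil then grows as

$$N\sim\frac{3\,Bl}{32\,(1+B^2/4)\,(\delta l)^2}.$$

Appendix D extends this result to general spectra. Each jump contributes its own edge information (10) to a QFI of order $1/l$. A continuous spectrum with finite classical Fisher information gives a QFI of order $1/l^2$, with a coefficient independent of the pupil. The similarity between flat-top and smooth spectra expected in Ref. [7] thus holds at small bandwidth but fails far from the axis. There, a sharp-edged filter placed before a frequency-blind receiver increases the information per incident photon from a smooth-spectrum source, even though it discards light.

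We have not evaluated the constants in Eq. (17), nor shown that its error exponents are optimal. Accurate values at $Bl\sim1$ still require a numerical calculation such as that of Ref. [7].

## Appendix A: Additivity of the Edge Contributions

We first need a decay estimate. Suppose that $g\ge0$, with $g\ge\gamma>0$ on $(0,1)$, and let $A=A[g]$. For $0<\delta\le1$, put $|v\rangle=\delta^{-1}\int_0^\delta|y\rangle\,dy$. The Cauchy–Schwarz inequality gives $A\ge\gamma\delta\,|v\rangle\langle v|$. Since $\||y\rangle-|0\rangle\|\le\sqrt V|y|$, we also have $\||0\rangle-|v\rangle\|^2\le V\delta^2/4$. Splitting $|0\rangle$ into $|v\rangle$ and the remainder, and completing two squares, we find

$$\langle0|(1+tA)^{-1}|0\rangle=\sup_\psi\left[2\,\mathrm{Re}\langle\psi|0\rangle-\|\psi\|^2-t\langle\psi|A|\psi\rangle\right]\le\frac{V\delta^2}4+\frac1{\gamma t\delta}.$$

Taking $\delta=t^{-1/3}$ and using $e^{-r}\le1/(1+r)$ gives

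$$\langle0|e^{-tA}|0\rangle\le\left(\frac V4+\frac1\gamma\right)t^{-2/3},\qquad t\ge1. \tag{A1}$$

The same bound holds if $g\ge\gamma$ on $(-1,0)$. Its right side is square integrable at infinity.

Now consider a sequence of uniformly bounded weights $g_n\ge0$. For each $n$, take points $y_1,\dots,y_k$ and real coefficients $c_1,\dots,c_k$, with $k$ fixed. Assume that the coefficients stay bounded and that the mutual distances of the points diverge. Assume also that $g_n(y_j+y)$ tends, uniformly on bounded sets of nonzero $y$, to a step $\theta_j(y)$ with levels $\alpha_j\ne\beta_j$. We claim that

$$Q\Big(A[g_n],\sum_jc_jP_{y_j}\Big)=\sum_jc_j^2\,\frac{\mathcal K(\alpha_j,\beta_j)}{(\beta_j-\alpha_j)^2}+o(1). \tag{A2}$$

For the upper bound, let $\theta_j^R$ be $\theta_j$ restricted to $|y|<R$, with $R\ge1$. Fix $0<\eta<1$. For large $n$,

$$g_n\ge(1-\eta)\sum_j\theta_j^R(\cdot-y_j)$$

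almost everywhere. By monotonicity and Eq. (5), the left side of Eq. (A2) is at most

$$(1-\eta)^{-1}\sum_jc_j^2\,Q(A[\theta_j^R],P_0).$$

As $R\to\infty$, $A[\theta_j^R]\to A[\theta_j]$ strongly. Equation (A1) permits dominated convergence in Eq. (6), so $Q(A[\theta_j^R],P_0)\to Q(A[\theta_j],P_0)$. Letting $\eta\to0$ gives the upper bound.

For the lower bound, fix finite-rank Hermitian operators $Y_j$ and put $Y=\sum_jc_jU_{y_j}Y_jU_{y_j}^\dagger$. For $i\ne j$, the operator $U_{y_i}^\dagger U_{y_j}$ tends weakly to zero. Hence $Y_iU_{y_i}^\dagger U_{y_j}|0\rangle\to0$, and $Y_iU_{y_i}^\dagger U_{y_j}Y_j\to0$ in trace norm. In addition, $U_{y_j}^\dagger A[g_n]U_{y_j}\to A[\theta_j]$ strongly. Therefore

$$2\sum_jc_j\,\mathrm{Tr}\,P_{y_j}Y-\mathrm{Tr}\,A[g_n]Y^2=\sum_jc_j^2\left[2\langle0|Y_j|0\rangle-\mathrm{Tr}\,A[\theta_j]Y_j^2\right]+o(1). \tag{A3}$$

Taking the supremum over each $Y_j$ proves Eq. (A2). It applies to any sequence of values of $(B,l)$ with $B\le1$ and $Bl\to\infty$, which gives the uniformity stated in Eq. (16).

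## Appendix B: Error Bounds for the Circular Pupil

Let $S$ be a finite union of bounded intervals, with every interval and every gap of length at least $L\ge2$. We show that, for $A=A[1_S]$ and any two distinct endpoints $y_i$ and $y_j$,

$$|q_{ii}-K|\le C/L,\qquad0\le q_{ij}\le C/\sqrt L. \tag{B1}$$

We use the Kac–Akhiezer theorem [13,16], as stated for example in Ref. [17]. Let $m(x)>0$ be continuous with $m-1$ integrable. Suppose that the Fourier transform $k$ of $m-1$ satisfies $\int(|k|+|y||k|^2)\,dy<\infty$. Then the Wiener–Hopf determinant with symbol $m$ on an interval of length $L$ obeys

$$\ln\det\nolimits_L(m)=L\int\ln m\,dx+E+o(1),\qquad E=\frac1{8\pi^2}\iint\frac{[\ln m(x)-\ln m(x')]^2}{(x-x')^2}\,dx\,dx'. \tag{B2}$$

Here Plancherel's theorem has been used to rewrite the usual constant $\int_0^\infty y\,|\widehat{\ln m}(y)|^2dy$.

The hypotheses hold for $m=1+w/z$ with $z>0$, because $\Omega(y)=O(|y|^{-3/2})$. They also hold for $1/m$. Integrability of its kernel follows from Wiener's lemma. The weighted square-integrability condition is equivalent to the finiteness of a double integral of the type in Eq. (B2), and is therefore preserved under Lipschitz maps of the symbol. The symbols $m$ and $1/m$ have the same constant $E(z)$.

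### 1. Diagonal terms

After a translation and, if necessary, complex conjugation, we may take $y_i=0$. Then $S$ contains $(0,L)$ and avoids $(-L,0)$. This is the only property of $S$ needed for the diagonal terms, and it suffices that $L\ge1$. Both $A$ and $A_0$ lie between

$$A^{\rm b}_L=A[1_{(0,L)}]\qquad\text{and}\qquad A^{\rm d}_L=w-A[1_{(-L,0)}].$$

Let $\Phi$, $\Phi^{\rm b}_L$, and $\Phi^{\rm d}_L$ be the expectation values of the resolvents of $A$, $A^{\rm b}_L$, and $A^{\rm d}_L$, defined as in Eq. (12). Inversion reverses operator order, so both $\Phi$ and $\Phi_\infty$ lie between $\Phi^{\rm d}_L$ and $\Phi^{\rm b}_L$.

Cyclic invariance of the determinant gives

$$\det\nolimits_L(m)=\det\big(1+A^{\rm b}_L/z\big),\qquad\det\nolimits_L(1/m)=\det\big[(z+w)^{-1}(z+A^{\rm d}_L)\big].$$

These depend only on the length of the interval, so we may differentiate them by moving the endpoint at 0. The result is

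$$\partial_L\ln\det\nolimits_L(m)=\Phi^{\rm b}_L,\qquad\partial_L\ln\det\nolimits_L(1/m)=-\Phi^{\rm d}_L .$$

Since $\int\ln m\,dx=\Phi_\infty$, Eq. (B2) becomes

$$\int_0^\infty(\Phi^{\rm b}_L-\Phi_\infty)\,dL=\int_0^\infty(\Phi_\infty-\Phi^{\rm d}_L)\,dL=E(z).$$

Both integrands are nonnegative and nonincreasing in $L$, so each is at most $E(z)/L$.

To bound $E(z)$, note that $1/(z+w)\le z^{-1/6}w^{-5/6}$. Integration gives

$$|\ln m(x)-\ln m(x')|\le6z^{-1/6}\,\big|w^{1/6}(x)-w^{1/6}(x')\big| .$$

The Fourier transform of $w^{1/6}$ is a multiple of $J_{7/12}(2\pi|y|)/|y|^{7/12}=O(|y|^{-13/12})$. The double integral in Eq. (B2) is therefore finite for $w^{1/6}$, and $E(z)\le Cz^{-1/3}$. Thus

$$|\Phi(z)-\Phi_\infty(z)|\le\frac{Cz^{-1/3}}L. \tag{B3}$$

Let $\nu$ be the spectral distribution of $A$ in the state $|0\rangle$. Equation (A1) gives

$$\int\lambda^{-1/3}d\nu=\frac1{\Gamma(1/3)}\int_0^\infty t^{-2/3}\langle0|e^{-tA}|0\rangle\,dt\le C,$$

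and likewise for $\nu_\infty$. By Eq. (6), $q_{ii}=2\int\Phi\,d\nu$. The symmetry of the kernel $1/(\lambda+\lambda')$ gives $\int\Phi\,d\nu_\infty=\int\Phi_\infty\,d\nu$. Hence

$$q_{ii}-K=2\int(\Phi-\Phi_\infty)\,d(\nu+\nu_\infty),$$

and Eq. (B3) proves the first bound in Eq. (B1).

### 2. Off-diagonal terms

Let $I$ be the unit interval that adjoins $y_j$ outside $S$. The set $S\cup I$ satisfies the preceding hypothesis at $y_i$, with $L-1$ in place of $L$. Write $P_{y_i}=(P_{y_i}-\tau P_{y_j})+\tau P_{y_j}$ and apply Eq. (5):

$$K-\frac C{L-1}\le Q\big(A+A[1_I],P_{y_i}\big)\le q_{ii}-2\tau q_{ij}+\tau^2\left[q_{jj}+Q(A[1_I],P_{y_j})\right].$$

The last bracket is bounded, by Eq. (A1), and $q_{ii}\le K+C/L$. Choosing $\tau=L^{-1/2}$ gives the second bound in Eq. (B1).

## Appendix C: Derivation of the Small-Bandwidth Expansion

We match an upper bound of the purification type [18] with a trial operator in Eq. (4). Let $M(s)=v(sl)$ and $\dot M(s)=sv'(sl)$. For real $\kappa$, define

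$$N=\epsilon\,\overline M-\overline{\epsilon M},\qquad D=\dot M-\kappa N .$$

The operator $\overline{|N\rangle\langle M|}$ is anti-Hermitian, so $\partial_l\rho=\overline{|D\rangle\langle M|+|M\rangle\langle D|}$. For every bounded Hermitian $Y$ it follows that

$$2\,\mathrm{Tr}\,(Y\partial_l\rho)-\mathrm{Tr}\,\rho Y^2=4\,\overline{\|D\|^2}-\overline{\|2D-YM\|^2}. \tag{C1}$$

With $v$, $v'$, and $v''$ evaluated at $l$, choose

$$\kappa=\frac{\langle v|v'\rangle+l\big(\langle v|v''\rangle-\|v'\|^2\big)}{\|v\|^2}.$$

Taylor expansion, together with $\overline\epsilon=0$ and $\sigma^4\le\mu$, gives

$$\overline M=v+O(\sigma^2),\qquad\overline{\dot M}=v'+O(\sigma^2),$$

$$\overline{\epsilon M}=\sigma^2lv'+O(\mu),\qquad\overline{\epsilon\dot M}=\sigma^2(v'+lv'')+O(\mu).$$

A first-order expansion also gives $\overline{\epsilon M}=O(\sigma^2)$. Consequently

$$\overline{\langle\dot M|N\rangle}=\sigma^2\kappa\|v\|^2+O(\mu),\qquad\overline{\|N\|^2}=\sigma^2\|v\|^2+O(\mu).$$

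Thus $4\,\overline{\|D\|^2}$ equals the right side of Eq. (18), and by Eq. (C1) it is an upper bound on $Q$.

For the lower bound, we seek a finite-rank Hermitian $Y$ with

$$Yv=2v',\qquad Yv'=\frac2l\,(v'+lv''-\kappa v).$$

Since $v$ and $v'$ are independent and all inner products are real, such a $Y$ exists if $\langle v|Yv'\rangle=\langle v'|Yv\rangle$. That condition is exactly the definition of $\kappa$. This $Y$ does not depend on the spectrum, and it cancels the terms of order $1$ and $\epsilon$ in $2D-YM$. What remains is $O(\epsilon^2+\sigma^2+|\epsilon|\sigma^2)$, whose mean square is $O(\mu)$. Equation (C1) now proves Eq. (18).

## Appendix D: General Emission Spectra

Let $W$ be a bounded probability density that is absolutely continuous except for finitely many jumps. At a jump $s_j$, denote its left and right limits by $W_j^-$ and $W_j^+$. Between the jumps put $h=W+s\,dW/ds$, and assume that

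$$\mathcal I=\int_{W>0}\frac{h^2}W\,ds<\infty .$$

Then $h$ is integrable and $sW(s)$ has bounded variation. Differentiating Eq. (2) and integrating by parts gives

$$l\rho=A[W(\cdot/l)],\qquad l\,\partial_l\rho=\sum_js_j(W_j^--W_j^+)\,P_{s_jl}-\frac1l\,A[h(\cdot/l)]. \tag{D1}$$

We have $lH=Q(l\rho,l\,\partial_l\rho)$. By Eq. (5), the last term of Eq. (D1) has $Q$ at most $\mathcal I/l$. Since $\sqrt Q$ is a seminorm, that term does not affect the limit $l\to\infty$. Equation (A2) applies to the remaining sum and yields

$$\lim_{l\to\infty}lH=\sum_js_j^2\,\mathcal K(W_j^-,W_j^+). \tag{D2}$$

If there are no jumps, the same estimate gives the first of the two statements

$$H\le\frac{\mathcal I}{l^2}\quad\text{for all }l>0,\qquad\lim_{l\to\infty}l^2H=\mathcal I. \tag{D3}$$

To prove the second, let $\hat y=(i/2\pi)\,\partial_x$. In the state $|y\rangle$, this observable is distributed as $y+Z$, where the law of $Z$ does not depend on $y$. Take $Y=\eta(\hat y/l)/l$ in Eq. (4), with $\eta$ real, bounded, and continuous. Dominated convergence gives

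$$\liminf_{l\to\infty}l^2H\ge-2\int h\eta\,ds-\int W\eta^2ds .$$

Such functions are dense in $L^2(W\,ds)$, so the supremum of the right side is $\mathcal I$. For a Gaussian of mean 1 and variance $\sigma^2$, $\mathcal I=\sigma^{-2}+2$.

Finally, the pair state (21) is the state (2) with $W(s)$ replaced by $[W(s)+W(-s)]/2$. For a spectrum supported on $s>0$, this replacement leaves $\mathcal I$ unchanged. It doubles the number of jumps at nonzero $s$ and halves their levels. Since $\mathcal K$ is symmetric and homogeneous of degree one, Eqs. (D2) and (D3) hold for pair separation with the same constants.

## References

1. C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic, New York, 1976).
2. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
3. M. Tsang, R. Nair, and X.-M. Lu, Phys. Rev. X **6**, 031033 (2016).
4. M. Paúr, B. Stoklasa, Z. Hradil, L. L. Sánchez-Soto, and J. Řeháček, Optica **3**, 1144 (2016).
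5. Z. Yu and S. Prasad, Phys. Rev. Lett. **121**, 180504 (2018).
6. A. I. Lvovsky, M. R. Grace, S. Guha, M. Tsang, G. Adesso, and N. Treps, "Passive optical superresolution at the quantum limit," arXiv:2605.10767.
7. S. Prasad, "Quantum limited source localization and pair superresolution in two dimensions under finite emission bandwidth," arXiv:2006.00982.
8. S. Prasad, "Quantum limited superresolution of extended sources in one and two dimensions," arXiv:2008.09946.
9. Z. Dutton, R. Kerviche, A. Ashok, and S. Guha, "Attaining the quantum limit of super resolution in imaging an object's length via pre-detection spatial mode sorting," arXiv:1801.06602.
10. A. Sajjad, M. R. Grace, Q. Zhuang, and S. Guha, "Attaining quantum limited precision of localizing an object in passive imaging," arXiv:2102.02228.
11. K. Macieszczak, "Quantum Fisher information: variational principle and simple iterative algorithm for its efficient computation," arXiv:1312.1356.
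12. M. G. A. Paris, Int. J. Quantum Inf. **7**, 125 (2009).
13. M. Kac, Duke Math. J. **21**, 501 (1954).
14. M. C. Yovits and J. L. Jackson, IRE Natl. Conv. Rec., Part 4, 193 (1955).
15. O. E. Barndorff-Nielsen and R. D. Gill, J. Phys. A **33**, 4481 (2000).
16. N. I. Akhiezer, Ukr. Mat. Zh. **16**, 445 (1964).
17. H. Widom, "On the inverse and determinant of certain truncated Wiener-Hopf operators," arXiv:math/0605076.
18. A. Fujiwara and H. Imai, J. Phys. A **41**, 255304 (2008); B. M. Escher, L. Davidovich, N. Zagury, and R. L. de Matos Filho, Phys. Rev. Lett. **109**, 190404 (2012).
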